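\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\pagestyle{plain}
\title{Morse functions on surfaces, Young's lattice, and the game of
plates and olives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A16; Secondary 05A17, 58E05, 60C05}
\keywords{Morse functions, plates and olives, oscillating tableaux,
stretched exponentials}

\begin{abstract}
The number $M_n$ of topological types of Morse functions on the sphere with
$n$ saddle points counts certain walks on integer partitions, known as games
of plates and olives. Nicolaescu, and Carroll and Galvin, showed that
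$M_n^{1/n}/n$ lies asymptotically between $2/e$ and $4/e$. Carroll and Galvin
asked whether it has a limit, and what the limit is. We prove that the limit
is $2/e$, and that
$$\log M_n=n\log(2n/e)+\tfrac94(2n)^{2/3}+\Theta(n^{7/12}),$$
where the last term is positive for large $n$.

The same formula holds on every closed connected surface, orientable or not.
As a consequence, almost all topological types have
$(\frac34+o(1))(2n)^{2/3}$ local minima.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth real function $f$ on a closed surface is an {\em excellent Morse
function} if its critical points are nondegenerate and its critical values
are distinct. All Morse functions in this paper are excellent. As $t$
increases through regular values, the sublevel set $\{f\le t\}$ runs through a
finite sequence of compact surfaces, with one new term for each critical
point. The sequence of their diffeomorphism types is the {\em topological
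type} of $f$. This notion is due to Nicolaescu~\cite{n1}.

Let $M_n$ be the number of topological types on the sphere with $n$ saddle
points, and hence $n+2$ local extrema. The sequence begins $1,2,10,76,772$. A
proper sublevel set is a union of discs with holes, pictured as plates
carrying olives. A topological type is then a sequence of moves in the {\em
game of plates and olives}, which is described precisely in
Section~\ref{background}.

We show that there are constants $0<c<C$ such that, for all large $n$,
\begin{equation}\label{main}
c\,n^{7/12}\;\le\;\log M_n-n\log\frac{2n}{e}-\frac94\,(2n)^{2/3}
\;\le\;C\,n^{7/12}.
\end{equation}

\subsection{Earlier counts and Young's lattice}

The enumeration of Morse functions was proposed by Arnold~\cite{a}, who
identified two functions when they differ by orientation-preserving changes
of coordinates in the source and target. For this finer {\em geometric}
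equivalence on the sphere, Nicolaescu expressed the generating series through
an elliptic integral and proved Arnold's conjecture on the growth rate
(\cite{n1}, \cite{n2}; see also~\cite{geo}). For the coarser equivalence that
remembers only the Betti numbers of the sublevel sets, he obtained a product
of two Catalan numbers.

No comparable formula is known for $M_n$. Every move of the game is a step in
Young's lattice, except for the move that combines two nonempty plates. By
discarding that move, Nicolaescu obtained the first of the bounds
\begin{equation}\label{old}
(2n-1)!!=(2/e)^{n+o(n)}n^n\;\le\;M_n\;\le\;(4/e)^{n+o(n)}n^n
\end{equation}
(\cite{n1}, as corrected in~\cite{cg}). The second is the theorem of Carroll
and Galvin~\cite{cg}, who asked for the true exponential rate
(Question~\ref{cgq} below). To our knowledge, (\ref{old}) has not been
improved. Dudek, English and Frieze~\cite{def} studied a variant in which
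plates are distinguishable and each move is chosen at random, which gives a
different distribution from the uniform one considered here. A stretched
exponential factor, with exponent $1/3$ and a different origin, occurs in the
enumeration of compacted trees~\cite{efw}.

\subsection{Organization of the paper}

We first prove the upper bound in~(\ref{main}) (Theorem~\ref{upper}). The
difficulty is that a position may admit about $n$ ways to combine two plates,
against about $\sqrt n$ other moves, and that one combination can move many
olives at once. We pass to an exponential generating series and estimate it
in an $\ell^2$ norm whose weights vary with time. The use of such norms is
borrowed from the theory of heat kernel bounds (\cite{d}, \cite{gr}). Here the
weights are attached to the columns of a Young diagram. The first fifteen
columns are made heavy, which suppresses all combinations except those with a
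nearly empty plate. This step also uses two observations found in~\cite{cg}:
a partition of $N$ has $O(\sqrt N)$ distinct parts, and each combination must
be prepared by moves that offer no choice.

Second, we prove the matching lower bound (Theorem~\ref{lower}) by inserting
combinations into a typical closed walk in Young's lattice. Together the two
bounds give~(\ref{main}) and answer the question of Carroll and Galvin
(Theorem~\ref{sphere}).

Third, we extend the result to all closed connected surfaces
(Theorem~\ref{surface}). The study of other surfaces, in particular the
torus, was suggested at the end of~\cite{cg}.

A variable marking local minima is carried throughout. As an application, we
find the number of local minima of a typical topological type
(Corollary~\ref{minima}).

\subsection{For combinatorialists}

For the sphere, the only topological input is Nicolaescu's encoding,
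Theorem~\ref{encoding}. For other surfaces we also use the classification of
compact surfaces and the correspondence between Morse functions and handle
decompositions. The combinatorial facts quoted without proof are the
commutation relation~(\ref{comm}) and the Robinson--Schensted correspondence,
including Schensted's theorem on longest monotone subsequences.

\section{Background}\label{background}

\subsection{Notation for partitions}

For a partition $\la$, let $|\la|$ be the sum of its parts, and let $\la'_j$
be the length of column $j$ of its Young diagram, that is, the number of parts
that are at least $j$. Let $\Gamma$ be the directed graph whose vertices are
all partitions, including $\emptyset$, and whose edges are the following {\em
steps} between partitions.
\begin{itemize}
\item An {\em up step in column $j$} raises $\la'_j$ by one.
\item A {\em down step in column $j$} lowers $\la'_j$ by one.
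\item A {\em merge of type $(a,b)$}, where $2\le a\le b$, replaces two parts
$a$ and $b$ by one part $a+b-1$.
\end{itemize}
In terms of columns, a merge of type $(a,b)$
\begin{equation}\label{mergecols}
\text{lowers each of }\la'_1,\dots,\la'_a\text{ and raises each of }
\la'_{b+1},\dots,\la'_{a+b-1}\text{ by one.}
\end{equation}
Conversely, two partitions whose columns differ as in~(\ref{mergecols}) are
related by such a merge, since the multiplicity of the part $j$ is
$\la'_j-\la'_{j+1}$.

Fix a real number $z>0$. A step $\la\to\mu$ has {\em weight}
$\wt(\la,\mu)=z$ if it lowers $\la'_1$, and weight $1$ otherwise. The weight
of a walk is the product of the weights of its steps. The letters $c$ and $C$
denote positive constants that may change from line to line. They may depend
on $z$, as may the constants implicit in $O$ and $\asymp$.

\subsection{The counting polynomials $M_n$ and $Z_n$}

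To a proper regular sublevel set of a Morse function on the sphere, assign the
partition that lists the numbers of boundary circles of its components. Thus
a part $j$ is a plate with $j-1$ olives. To the whole sphere assign
$\emptyset$. A {\em game of length $n$} is a walk of $2n+2$ steps in $\Gamma$
from $\emptyset$ to $\emptyset$ that does not visit $\emptyset$ in between.

\begin{theorem}[Nicolaescu \cite{n1}; see also \cite{cg} Section~1.3]
\label{encoding}
This assignment is a bijection from the topological types of Morse functions
on the sphere with $n$ saddle points to the games of length $n$.
\end{theorem}

A new component appears exactly at a local minimum, so local minima correspond
to the steps that raise $\la'_1$. In a closed walk, equally many steps lower
$\la'_1$.

\begin{definition}
Let $M_n(z)$ be the total weight of the games of length $n$, so that
$M_n=M_n(1)$ and $z$ marks local minima. Let $Z_n(z)$ be the total weight of
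all walks of $2n$ steps in $\Gamma$ from $\emptyset$ to $\emptyset$.
\end{definition}

Given a walk counted by $Z_n$, adjoin a part $1$ to each of its partitions,
and add an initial and a final step. As in~\cite{cg}, this is an injection
into the games of length $n$. Hence
\begin{equation}\label{ZM}
z\,Z_n(z)\le M_n(z)\le Z_{n+1}(z).
\end{equation}

\begin{question}[Carroll--Galvin \cite{cg} Section~3]\label{cgq}
Does $M_n^{1/n}/n$ converge, and if so, to which point of $[2/e,4/e]$?
\end{question}

\subsection{Oscillating tableaux}

Give the finitely supported real functions on partitions the inner product for
which the partitions are an orthonormal basis. Let $U$ and $D$ send a
partition to the sum of the partitions reached from it by an up step and by a
down step, respectively. These operators are adjoint, and
\begin{equation}\label{comm}
DU-UD=1
\end{equation}
(Stanley~\cite{s1}).

\begin{lemma}\label{Dnorm}
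For every finitely supported $g$, we have
$\|Dg\|^2\le\sum_\nu|\nu|\,g(\nu)^2$.
\end{lemma}

\begin{proof}
Let $\alpha_w$ be the norm of $UD$ on the span of the partitions of $w$, so
$\alpha_0=0$. By adjointness, $\alpha_w$ is also the norm of $DU$ on the span
of the partitions of $w-1$. Then~(\ref{comm}) gives
$\alpha_w\le\alpha_{w-1}+1$, so $\alpha_w\le w$. Finally,
$\|Dg\|^2=\langle g,UDg\rangle$.
\end{proof}

An {\em oscillating tableau} of length $2k$ is a walk of $2k$ steps from
$\emptyset$ to $\emptyset$ without merges. Its {\em pattern} is the set of
times in $\{1,\dots,2k\}$ at which it makes an up step. The next lemma is
standard (compare \cite{s1} and \cite{cddsy}).

\begin{lemma}\label{osc}
There are $(2k-1)!!$ oscillating tableaux of length $2k$. If one is chosen
uniformly, then its pattern is distributed as the set of smaller endpoints in
a uniform perfect matching of $\{1,\dots,2k\}$. With probability tending to
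$1$, all its partitions have at most $3\sqrt k$ rows and at most $3\sqrt k$
columns.
\end{lemma}

\begin{proof}
By~(\ref{comm}), $DU^w\emptyset=w\,U^{w-1}\emptyset$. So the number of
tableaux with a given pattern is the product of the sizes of the partitions
just before the down steps. The same product counts the matchings with that
set of smaller endpoints. This proves the first two assertions.

Let $d_\nu$ be the number of standard Young tableaux of shape $\nu$. The same
identity shows that any word in $U$ and $D$ sends $\emptyset$ to a multiple of
some $U^w\emptyset=\sum_{|\nu|=w}d_\nu\,\nu$. Fix a pattern and a time, at
which the size is $w\le k$. Apply this remark to the walk up to that time,
and to the reverse of the rest. It shows that the partition at that time is
$\nu$ with probability proportional to $d_\nu^2$, so it is distributed as the
Robinson--Schensted shape of a uniform permutation of $w$ letters. By
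Schensted's theorem~\cite{sch}, it has at least $l$ rows (or columns) only if
the permutation has a decreasing (or increasing) subsequence of length $l$.
Each of these events has probability at most
$\binom wl/l!\le(e^2k/l^2)^l$. Take $l=\lceil3\sqrt k\rceil$ and sum over the
$2k$ times.
\end{proof}

\section{Growth theorems for $Z_n$ and $M_n$}

\subsection{Upper bound for $Z_n$}\label{secupper}

Let $T\ge1$ and $K=15$. For $0\le s\le T$, put $\sigma=s+1$ and $\tau=T+1-s$,
and let
$$q=\sqrt{\frac\tau\sigma},\qquad y=T^{1/6}\sqrt{\frac{T+2}{\sigma}},\qquad
x=(z\tau)^{1/3}+y.$$
Give column $j$ the weight $x_j$, where
$$x_1=x_2=x,\qquad x_3=\dots=x_K=y,\qquad x_j=q\quad(j>K),$$
and set $\om_s(\la)=\prod_jx_j^{\la'_j}$. Each $x_j$ is a decreasing function
of $s$. Also
\begin{equation}\label{xyq}
x\ge y\ge T^{1/6}\max(1,q),
\end{equation}
so $x_j$ is weakly decreasing in $j$. Define the quadratic form
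$$E_s(g)=\sum_{\la\to\mu}\wt(\la,\mu)\frac{\om_s(\mu)}{\om_s(\la)}\,
g(\la)g(\mu)+\sum_\la\frac{\partial\log\om_s(\la)}{\partial s}\,g(\la)^2,$$
where the first sum is over all steps of $\Gamma$.

\begin{proposition}\label{energy}
If $g\ge0$ is supported on partitions of size at most $T^2$, then
$$E_s(g)\le\Big(\frac T2+3(z\tau)^{1/3}+Cy\Big)\|g\|^2,$$
where $C$ depends only on $z$.
\end{proposition}

\begin{proof}
Assume that $\|g\|=1$. Let
$$N(\la)=\sum_{j>K}\la'_j,\qquad
\rho=\Big(\sum_\la N(\la)g(\la)^2\Big)^{1/2}.$$
We call $\om_s(\mu)/\om_s(\la)$ the {\em ratio} of the step $\la\to\mu$.
Suppose that, in some family of steps, at most $\kappa(\la)$ leave $\la$ and
at most $\kappa(\la)$ enter $\la$, for each $\la$. Since
$2g(\la)g(\mu)\le g(\la)^2+g(\mu)^2$, the sum over this family satisfies
\begin{equation}\label{degree}
\sum_{\la\to\mu}g(\la)g(\mu)\le\sum_\la\kappa(\la)g(\la)^2.
\end{equation}
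We divide $E_s(g)$ into five parts.

\smallskip
(i) {\em Up and down steps in a column $j\le K$.} The ratios are $x_j$ and
$1/x_j\le1$. Apply~(\ref{degree}) with $\kappa=1$ to each column and each
direction. The total contribution is at most $2(z\tau)^{1/3}+Cy$.

\smallskip
(ii) {\em Merges of type $(a,b)$ with $b<K$.} By~(\ref{mergecols}), the ratio
is
$$\frac1{x_1}\prod_{i=1}^{a-1}\frac{x_{b+i}}{x_{1+i}}\le1.$$
Apply~(\ref{degree}) with $\kappa=1$ to each type. The contribution is at
most $zK^2$.

\smallskip
(iii) {\em Up and down steps in a column $j>K$, and merges of type $(2,b)$
with $b\ge K$.} Write $\la$ as a pair $(u,\nu)$, where
$u=(\la'_1,\dots,\la'_K)$ and $\nu$ is the partition formed by the remaining
columns, so $|\nu|=N(\la)$. Put $g_u(\nu)=g(\la)$, and put $g_u(\nu)=0$ if
$u\in\mathbb Z^K$ and $\nu$ do not together form a partition. For any
$v\in\mathbb Z^K$, the Cauchy--Schwarz inequality and Lemma~\ref{Dnorm} give
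$$\sum_u\langle g_u,Dg_{u+v}\rangle
\le\Big(\sum_u\|Dg_{u+v}\|^2\Big)^{1/2}\le\rho.$$
For $v=0$, the left side is the sum of $g(\la)g(\mu)$ over the up steps in
question, and also over the down steps. For $v=(-1,-1,0,\dots,0)$, it is the
sum over the merges in question. The three ratios are $q$, $q^{-1}$ and
$q/x^2$. So the contribution is at most
$$\big(q+q^{-1}+zq/x^2\big)\rho.$$

(iv) {\em Merges of type $(a,b)$ with $a\ge3$ and $b\ge K$.} Put
$a^*=\min(a,K)$. By~(\ref{mergecols}) and~(\ref{xyq}), the ratio is
$$\frac q{x^2}\Big(\frac qy\Big)^{a^*-2}\le\frac q{x^2}\,T^{-(a^*-2)/6}.$$
Fix $a$. Such a merge is determined by its starting point and the part $b$,
and also by its endpoint and the part $a+b-1$. So~(\ref{degree}) applies with
$\kappa(\la)$ equal to the number of distinct parts of $\la$ that are at least
$K$. Now $0+1+\dots+(\kappa(\la)-1)\le N(\la)$, so
$\kappa(\la)\le1+\sqrt{2N(\la)}$, and the right side of~(\ref{degree}) is at
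most $1+\sqrt2\,\rho$. Only $a\le T^2$ can contribute, and
$$\sum_{3\le a\le T^2}T^{-(a^*-2)/6}\le KT^{-1/6}+T^{2-(K-2)/6}=16\,T^{-1/6}.$$
As $q/x^2\le1$, the contribution is at most $16z+23\,T^{-1/6}(zq/x^2)\rho$.

\smallskip
(v) {\em The second sum in $E_s(g)$.} Every $x_j$ decreases with $s$, and
$$\frac{d\log q}{ds}=-\frac{T+2}{2\sigma\tau}.$$
So the contribution is at most $-(T+2)\rho^2/(2\sigma\tau)$.

\smallskip
Put $\beta=(1+23\,T^{-1/6})\,z\tau/x^2$. Since $q=\tau/\sqrt{\sigma\tau}$ and
$q+q^{-1}=(T+2)/\sqrt{\sigma\tau}$, the terms above that involve $\rho$ add up
to
$$\frac{T+2+\beta}{\sqrt{\sigma\tau}}\,\rho-\frac{T+2}{2\sigma\tau}\,\rho^2
\le\frac{(T+2+\beta)^2}{2(T+2)}=\frac T2+1+\beta+\frac{\beta^2}{2(T+2)}.$$
Since $x\ge(z\tau)^{1/3}$ and $\tau\le2T$, we have
$\beta\le(z\tau)^{1/3}+CT^{1/6}$. The right side is therefore at most
$T/2+(z\tau)^{1/3}+Cy$. Adding the remaining terms from (i), (ii) and (iv)
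gives the result.
\end{proof}

\begin{theorem}\label{upper}
For $n\ge1$,
$$\log Z_n(z)\le n\log\frac{2n}e+\frac94\,z^{1/3}(2n)^{2/3}+Cn^{7/12}.$$
\end{theorem}

\begin{proof}
Take $T=\sqrt{2n}$, and restrict $\Gamma$ to the finitely many partitions of
size at most $T^2$. Let $W_m(\la)$ be the total weight of the walks of $m$
steps from $\emptyset$ to $\la$ in this finite graph, and set
$$F_s(\la)=\sum_{m\ge0}W_m(\la)\frac{s^m}{m!},\qquad
g_s(\la)=\om_s(\la)F_s(\la).$$
Then $\frac d{ds}F_s(\mu)=\sum_{\la\to\mu}\wt(\la,\mu)F_s(\la)$, so
$$\frac12\,\frac d{ds}\|g_s\|^2=E_s(g_s).$$
We have $\|g_0\|=1$ and $F_T(\emptyset)=g_T(\emptyset)\le\|g_T\|$. Also
$\int_0^Ty\,ds\le2T^{1/6}(T+2)$. So Proposition~\ref{energy} gives
\begin{equation}\label{gronwall}
\log\|g_T\|\le\int_0^T\Big(\frac T2+3(z\tau)^{1/3}+Cy\Big)ds
=\frac{T^2}2+\frac94\,z^{1/3}T^{4/3}+O(T^{7/6}).
\end{equation}
A closed walk of $2n$ steps from $\emptyset$ never exceeds size $n$. Hence
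$$Z_n(z)=W_{2n}(\emptyset)\le(2n)!\,T^{-2n}F_T(\emptyset),$$
and Stirling's formula completes the proof.
\end{proof}

\subsection{Lower bound for $Z_n$}

We shall run an oscillating tableau in the columns beyond the third, and turn
some of its up steps into merges. The parts $2$ and $3$ that these merges
consume are prepared in the first three columns.

Let $n$ be large and $T=\sqrt{2n}$. Let $\delta\in(0,1]$ be a constant, to be
chosen at the end; the implicit constants below do not depend on it. Put
$$R=8\lceil T^{1/3}\rceil,\qquad L=\lceil(3+z^{1/3})T\rceil.$$
For $1\le r\le R$, put $\xi_r=1-r/R$ and
$$J_r=\Big\lfloor\frac{(z\xi_r)^{1/3}T^{4/3}}R\Big\rfloor,\qquad
I_r=\begin{cases}\lfloor\delta T^{5/6}\rfloor&\text{if }r\le R/8,\\
0&\text{otherwise.}\end{cases}$$
Then $J_r+I_r\le L$. For large $n$, the sums $J=\sum J_r$ and $I=\sum I_r$
satisfy
\begin{equation}\label{JI}
J=\tfrac34\,z^{1/3}T^{4/3}+O(T),\qquad
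\tfrac12\,\delta T^{7/6}\le I\le2\delta T^{7/6}.
\end{equation}
Since $R$ is even, there are integers $B$ and $p$ with
\begin{equation}\label{length}
2n=RB+2J+4I+12L+2p,\qquad 0\le2p<R.
\end{equation}
Put $k=RB/2$. Then
\begin{equation}\label{Bsize}
B=\frac{T^2}R\big(1-O(T^{-2/3})\big)\asymp T^{5/3},\qquad 3\sqrt k\le L.
\end{equation}

Divide the $2k$ steps of an oscillating tableau into $R$ consecutive {\em
blocks} of $B$ steps. Let $h=\lfloor10^{-12}\sqrt k\rfloor$. An up step in
column $j$ is {\em isolated} if none of the next $h$ steps is in column $j$ or
column $j+1$. Column $j$ must eventually be emptied, so an isolated step is
followed by more than $h$ steps. Call the tableau {\em good} if
\begin{enumerate}
\item[G1.] each of its partitions has at most $3\sqrt k$ rows and at most
$3\sqrt k$ columns;
\item[G2.] for each $r$, block $r$ contains at least $B\xi_r+B/(4R)$ up steps;
\item[G3.] at least $k/2$ of its $k$ up steps are isolated.
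\end{enumerate}

\begin{lemma}\label{good}
For large $n$, at least half of the oscillating tableaux of length $2k$ are
good.
\end{lemma}

\begin{proof}
Choose a tableau uniformly. By Lemma~\ref{osc}, G1 fails with probability
$o(1)$.

For G2, use the uniform matching of Lemma~\ref{osc}, and let $Y_t$ be the
indicator that $t$ is matched to a larger number. Its mean is
$(2k-t)/(2k-1)\ge1-t/(2k)$. So the sum of the $Y_t$ over block $r$ has mean at
least $B\xi_r+(B-1)/(2R)$. Two distinct times $t$ and $t'$ are matched to each
other with probability $O(1/k)$. Given any other partner for $t$, the partner
of $t'$ is uniform among the remaining $2k-3$ times. Hence $Y_t$ and $Y_{t'}$
have covariance $O(1/k)$, and the sum over a block has variance $O(B)$. By
Chebyshev's inequality, G2 fails with probability $O(R^3/B)=O(T^{-2/3})$.

Now suppose that G1 holds and G3 fails. To each up step that is not isolated,
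say in column $j$, assign the first later step in column $j$ or $j+1$. A step
in column $i$ is assigned at most twice, namely to the most recent steps in
columns $i$ and $i-1$. So at least $\lceil k/4\rceil$ steps are assigned. Given
all the steps before it, an assigned step has at most $2h$ possible columns.
Any step has at most $3\sqrt k$ possible columns. We can specify the tableau
by its pattern, the times of $\lceil k/4\rceil$ assigned steps, and the
columns of all its steps in order. The number of such tableaux is therefore
at most
$$2^{2k}\cdot2^{2k}\cdot(3\sqrt k)^{2k}\Big(\frac{2h}{3\sqrt k}\Big)^{k/4}
\le(0.144\,k)^k.$$
This is negligible compared with $(2k-1)!!\ge k!\ge(k/e)^k$.
\end{proof}

\begin{theorem}\label{lower}
For all large $n$,
$$\log Z_n(z)\ge n\log\frac{2n}e+\frac94\,z^{1/3}(2n)^{2/3}+cn^{7/12}.$$
\end{theorem}

\begin{proof}
{\em The choices.} Start with a good tableau, and modify it in three stages.

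First, choose $I$ isolated steps outside the first $R/8$ blocks. Those blocks
contain $k/4$ steps in all, so at least $k/4$ isolated steps are available.
For each chosen step, say at time $t$ in column $j$, choose a time $t'$ with
$t\le t'<t+h$. Replace the step by a {\em double step}, which adds a box to
each of columns $j$ and $j+1$. Immediately after the step at time $t'$, insert
a down step in column $j+1$, called a {\em repair}. Repairs with the same $t'$
are placed in order of increasing column.

The result is still a sequence of partitions. Indeed, in the original tableau
column $j+1$ is strictly shorter than column $j$ from time $t$ to time $t+h$.
Moreover, two extra boxes that are present together lie in different columns,
since isolated steps in the same column are more than $h$ apart. No extra box
lies in the first column, so this column has length at most $L$, by G1
and~(\ref{Bsize}). By isolation, the repair belonging to a double step in
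columns $j$ and $j+1$ is the next step that changes column $j+1$.

Second, in each block $r$, {\em mark} $J_r$ of the up steps that were not
doubled. Since $I=o(B/R)$, condition G2 leaves at least $B\xi_r$ candidates.

Third, regard each block as a sequence of $B$ items, an item being one step
together with any repairs inserted after it. Shuffle into block $r$ three
kinds of {\em supply steps}: $J_r+I_r$ of kind $1$, $J_r+I_r$ of kind $2$, and
$I_r$ of kind $3$. The number of shuffles is
$$\frac{(B+2J_r+3I_r)!}{B!\,(J_r+I_r)!^2\,I_r!}
\ge\frac{B^{2J_r+3I_r}}{(J_r+I_r)!^2\,I_r!}.$$

{\em The walk.} Begin with $p$ excursions $\emptyset\to(1)\to\emptyset$.
Continue with a fixed sequence of $6L$ up steps to the partition whose columns
have lengths $3L,2L,L$. Now follow the modified tableau, letting its column
$j$ be column $j+3$ of the current partition $\la$. Meanwhile, change the
first three columns as follows.
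\begin{itemize}
\item A supply step of kind $i$ raises $\la'_i$ by one.
\item A marked step lowers $\la'_1$ and $\la'_2$ by one.
\item A double step lowers $\la'_1$, $\la'_2$ and $\la'_3$ by one.
\end{itemize}

We check that $\la$ is always a partition. The difference $\la'_1-\la'_2$ is
raised by supplies of kind $1$ and lowered by supplies of kind $2$. The
difference $\la'_2-\la'_3$ is raised by supplies of kind $2$, and lowered by
supplies of kind $3$ and by marked steps. In block $r$, each difference is
raised $J_r+I_r$ times and lowered $J_r+I_r\le L$ times. So both equal $L$
between blocks, and neither is ever negative. All $I$ supplies of kind $3$
precede all $I$ double steps, so $\la'_3\ge L\ge\la'_4$ throughout.

By~(\ref{mergecols}), a marked step in column $j$ of the tableau has become a
merge of type $(2,j+2)$. A double step in columns $j$ and $j+1$ has become a
merge of type $(3,j+2)$. All other steps are up or down steps. After the last
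block the column lengths are again $3L,2L,L$, and we return to $\emptyset$ by
a fixed sequence of $6L$ down steps. By~(\ref{length}), the resulting walk in
$\Gamma$ has $2n$ steps. Its weight is $z^{J+I+3L+p}$.

The walk determines all the choices. Remove its fixed beginning and end. The
supply steps are then the up steps in the first three columns. The marked and
double steps are the merges with $a=2$ and $a=3$. Each repair is located from
its double step, as noted above. Once the repairs are set aside, block $r$ has
the known length $B+2J_r+3I_r$.

\smallskip
{\em The count.} There are at least $(k/4I)^Ih^I$ choices in the first stage.
By Lemma~\ref{good},
$$Z_n(z)\ge\frac{(2k-1)!!}2\;z^{J+I+3L+p}\Big(\frac{kh}{4I}\Big)^I\,
\prod_{r=1}^{R-1}\frac{(B\xi_r-J_r)^{J_r}}{J_r!}\cdot
\frac{B^{2J_r+3I_r}}{(J_r+I_r)!^2\,I_r!},$$
where block $R$ is omitted because $J_R=I_R=0$. We use four estimates.
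By~(\ref{length}),
$$(2k-1)!!\ge(2n-1)!!\;T^{-(2n-2k)}=(2n-1)!!\;T^{-2J-4I-O(T)}.$$
For $r<R$ we have $\xi_r\ge1/R$, so $J_r/(B\xi_r)=O(T^{-4/9})$. Thus replacing
each $B\xi_r-J_r$ by $B\xi_r$ changes the product by a factor
$e^{O(T^{8/9})}$. By~(\ref{Bsize}), $B^{3J}=(T^2/R)^{3J}e^{O(T^{2/3})}$.
Lastly, $(J_r+I_r)!\le J_r!\,L^{I_r}$ and $I_r!\le(\delta T^{5/6})^{I_r}$.
Together these give
\begin{equation}\label{product}
\frac{Z_n(z)}{(2n-1)!!}\ge e^{-O(T\log T)}
\Big(\frac{z\,k\,h\,B^3}{4\,I\,T^4L^2\,\delta T^{5/6}}\Big)^I\,
\prod_{r=1}^{R-1}\frac{(z\xi_rT^4/R^3)^{J_r}}{J_r!^3}.
\end{equation}

Since $z\xi_rT^4/R^3\ge J_r^3$, Stirling's formula shows that the product over
$r$ is at least $\exp(3J-O(R\log T))$. For the other factor, we have
$k\asymp T^2$, $h\asymp T$, $B^3\asymp T^5$, $L\asymp T$ and
$I\le2\delta T^{7/6}$. The powers of $T$ cancel, so the quantity raised to the
power $I$ is at least $c_0\delta^{-2}$, where $c_0>0$ depends only on $z$.
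Choose $\delta\le1$ with $c_0\delta^{-2}\ge e$. Then~(\ref{product}) becomes
$$\log Z_n(z)\ge\log(2n-1)!!+3J+I-O(T\log T).$$
The result follows from~(\ref{JI}), since
$\log(2n-1)!!=n\log(2n/e)+O(1)$.
\end{proof}

\subsection{Growth theorem for $M_n$}

We can now answer Question~\ref{cgq}.

\begin{theorem}\label{sphere}
For each $z>0$ there are constants $0<c<C$ such that, for all large $n$,
\begin{equation}\label{mainz}
c\,n^{7/12}\le\log M_n(z)-n\log\frac{2n}e-\frac94\,z^{1/3}(2n)^{2/3}
\le C\,n^{7/12}.
\end{equation}
In particular, $M_n^{1/n}/n\to2/e$.
\end{theorem}

\begin{proof}
Combine~(\ref{ZM}) with Theorems~\ref{upper} and~\ref{lower}. Replacing $n$ by
$n+1$ changes the upper bound by $O(\log n)$.
\end{proof}

\subsection{The corresponding statement for other surfaces}

Let $\Sigma$ be a closed connected surface, and let $\eta=2-\chi(\Sigma)$ be
its Euler genus. A Morse function on $\Sigma$ with $n+2$ local extrema has
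$n+\eta$ saddle points. Let $M_n(\Sigma;z)$ count the topological types of
such functions, with $z$ marking local minima. (The definition in~\cite{n1}
asks for orientation-preserving diffeomorphisms of the sublevel sets. This
makes no difference, since every compact orientable surface has an
orientation-reversing diffeomorphism.) Constants may now depend on $\Sigma$.

\begin{theorem}\label{surface}
The estimate~(\ref{mainz}) holds with $M_n(\Sigma;z)$ in place of $M_n(z)$.
\end{theorem}

\begin{proof}
Assume that $\eta\ge1$. The last proper sublevel set of a Morse function on
the sphere is a disc. Fix a way of building $\Sigma$ from a disc by attaching
$\eta$ handles of index $1$ and one of index $2$, and extend the function from
the disc accordingly. The earlier sublevel sets and the number of local minima
are unchanged. So $M_n(\Sigma;z)\ge M_n(z)$, which gives the lower bound.

For the upper bound, let $m=2n+2+\eta$ and $T=\sqrt m$. Record a regular
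sublevel set as a pair $(\la,X)$. Here $\la$ lists the numbers of boundary
circles of the planar components, and $X$ is the diffeomorphism type of the
union of the other components. Let $|X|$ be the number of boundary circles of
$X$. A handle changes the number of boundary circles by at most one, so
$|\la|\le T^2$ and $|X|\le T^2$. The Euler genus of a component with boundary
is defined by capping its boundary circles. The sum of these genera never
decreases when a handle is attached, so it is at most $\eta$. In particular
$X$ has at most $\eta$ components. Each is determined by its orientability,
its Euler genus and its number of boundary circles.

Form a finite directed graph on the pairs satisfying these bounds. Its steps
are the steps of $\Gamma$, acting on $\la$, together with the {\em
exceptional} steps, which attach a handle that meets or creates a nonplanar
component. A step has weight $z$ if it lowers the number of components, and
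weight $1$ otherwise. A topological type with $i$ local minima is then a walk
of $m$ steps and weight $z^{i-1}$ from $(\emptyset,\emptyset)$ to
$(\emptyset,\Sigma)$.

An exceptional step either removes one part $a\ge1$ from $\la$, or leaves
$\la$ unchanged, in which case we put $a=0$. In both cases it changes $|X|$ by
$a-1$, $a$ or $a+1$. Call it a {\em junction} if it joins two nonplanar
components. Any other exceptional step alters or creates just one component of
$X$. So, for each $a$, at most $C$ exceptional steps other than junctions leave
or enter a given vertex. At most $CT^2$ junctions leave or enter a given
vertex, the factor $T^2$ accounting for the division of the boundary circles
between the two components. A walk from $(\emptyset,\emptyset)$ contains at
most $\eta$ junctions, since creating a nonplanar component raises the total
Euler genus. We multiply the weight of each junction by $T^{-2}$. This lowers
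the weight of such a walk by a factor of at most $T^{2\eta}$.

Now repeat the proof of Theorem~\ref{upper} on this graph, with
$\om_s(\la,X)=\om_s(\la)\,q^{|X|}$. The new factor decreases with $s$, and is
unchanged by the steps of $\Gamma$. So Proposition~\ref{energy}, applied for
each $X$ separately, bounds all of the quadratic form except the terms from
exceptional steps. By~(\ref{xyq}), the ratio of an exceptional step is at most
$$(q+q^{-1})\,\frac{q^a}{x_1\cdots x_a}\le(q+q^{-1})\,T^{-\min(a,K)/6}.$$
The sum of $T^{-\min(a,K)/6}$ over $0\le a\le T^2$ is bounded. Hence,
by~(\ref{degree}), the exceptional steps contribute at most
$C(q+q^{-1})\|g\|^2$. Since
$$\int_0^T(q+q^{-1})\,ds=\int_0^T\frac{T+2}{\sqrt{\sigma\tau}}\,ds
\le\pi(T+2),$$
the final bound in~(\ref{gronwall}) still holds. As
$\om_T(\emptyset,\Sigma)=1$, we obtain
$$M_n(\Sigma;z)\le z\,T^{2\eta}\,m!\,T^{-m}
\exp\Big(\frac{T^2}2+\frac94\,z^{1/3}T^{4/3}+CT^{7/6}\Big).$$
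Since $T^2=m=2n+O(1)$, Stirling's formula gives the upper bound.
\end{proof}

\section{Consequences and comments}

\subsection{The number of local minima}

The involution $f\mapsto-f$ acts on geometric equivalence classes, so on
average half of the local extrema of a geometric class are minima. For
topological types, almost all local extrema are maxima.

\begin{corollary}\label{minima}
Choose uniformly a topological type with $n+2$ local extrema on a fixed closed
connected surface, and let $V_n$ be its number of local minima. For
$\alpha>0$, put
$$\Lambda(\alpha)=3\alpha\log\frac{4\alpha}3-3\alpha+\frac94.$$
If $\alpha>3/4$, then
$$\Pr\big(V_n\ge\alpha(2n)^{2/3}\big)
\le\exp\big(-\Lambda(\alpha)(2n)^{2/3}+O(n^{7/12})\big).$$
If $\alpha<3/4$, the same bound holds for $\Pr(V_n\le\alpha(2n)^{2/3})$. In
particular, $V_n/(2n)^{2/3}\to3/4$ in probability.
\end{corollary}

\begin{proof}
By Theorem~\ref{surface}, the expectation of $z^{V_n}$ is
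$$\frac{M_n(\Sigma;z)}{M_n(\Sigma;1)}
=\exp\Big(\frac94\,(z^{1/3}-1)(2n)^{2/3}+O(n^{7/12})\Big).$$
Apply Markov's inequality to $z^{V_n}$ with $z=(4\alpha/3)^3$. For the last
assertion, note that $\Lambda$ is strictly convex and
$\Lambda(3/4)=\Lambda'(3/4)=0$.
\end{proof}

\subsection{Comments on the exponents}

Carroll and Galvin report that $M_n^{1/n}/n$ is about $1.09$ at $n=18$, well
above $2/e\approx0.736$. By Theorem~\ref{sphere}, the convergence is slow: the
difference has order $n^{-1/3}$.

The source of the two correction terms can be seen in the proof of
Proposition~\ref{energy}. Take $z=1$. The up steps in the first two columns
and the merges with $a=2$ together contribute essentially
$$x_1+x_2+\frac\tau{x_1x_2}.$$
The minimum of this expression is $3\tau^{1/3}$, and integration over $s$
gives $\frac94T^{4/3}$. For $s$ in the middle of $[0,T]$, the third column and
the merges with $a=3$ add $x_3$ and a term of order $T/(x_1x_2x_3)$. These
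balance when $x_3\asymp T^{1/6}$, which gives the term of order $n^{7/12}$.

Continuing this balance suggests that the merges with smaller part $a$
contribute to $\log M_n$ a term of order $n^{1/2+1/(3\cdot2^{a-1})}$, for every
$a\ge2$. The exponents would be $2/3,\,7/12,\,13/24,\dots$. Beyond the first
two this is only a heuristic, and we have not shown that the term of order
$n^{7/12}$ has a limiting coefficient.

\end{document}
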